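# Double affine Hecke algebras for surfaces of every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hikami constructed a homomorphism from the skein algebra of the genus two surface to the spherical part of a generalized double affine Hecke algebra (DAHA), together with substitutions modelling Dehn twists. For every genus $g\ge2$ we define an algebra $\mathbb H_g$ by $2g$ invertible generators and $4g^2+2$ explicit relations. We prove that its spherical subalgebra is isomorphic to the skein algebra of the closed surface, equivariantly for the mapping class group. For $g\ge 3$ and generic parameter, $\mathbb H_g$ is Morita equivalent to the skein algebra. For $g=2$ we recover Hikami's five Dehn twist formulas exactly. We also extend the known isomorphism for the four-holed sphere to every surface with boundary.

## 1. Introduction

Let $R$ be a commutative ring and $A\in R^\times$. Put
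$$\operatorname{ch}y=y+y^{-1},\qquad \delta=-A^2-A^{-2},\qquad \rho=-A^3,\qquad q=A^{-4}.$$
Let $\operatorname{Sk}(\Sigma)$ be the Kauffman bracket skein algebra of a compact connected oriented surface $\Sigma$. In a product, the left factor lies on top. We write $\Sigma_{g,n}$ for the surface of genus $g$ with $n$ boundary circles, and $\Sigma_g=\Sigma_{g,0}$.

### Previous results

The skein algebras of $\Sigma_{1,1}$ and $\Sigma_{0,4}$, with boundary curves specialized, are the spherical DAHAs of types $A_1$ and $C^\vee C_1$; see [BP, Ob, Te, BS].

Hikami [Hi1] adjoined two "Heegaard dual" generators to the $C^\vee C_1$ DAHA. His main result is a homomorphism from $\operatorname{Sk}(\Sigma_2)$ to the spherical part of the resulting algebra, with five substitutions $\mathscr T_1,\dots,\mathscr T_5$ corresponding to Dehn twists. He later treated $\Sigma_{1,2}$ in the same way [Hi2]. These theorems assert neither injectivity nor surjectivity, and the Hecke relations involve particular $q$-difference operators.

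Other results describe the spherical algebra alone, without Hecke generators. Cooke and Samuelson [CS] identified $\operatorname{Sk}(\Sigma_2)$ with a specialization of the Arthamonov–Shakirov algebra [AS], which was presented in [Ar] and [Sar]. In arbitrary genus, Chen [Ch] showed that relations of degree at most six suffice for a certain generating set. Santharoubane [San] conjectured a presentation on a small set of curves, and Guu [Gu] disproved that conjecture for $g\ge3$. I know of no earlier analogue of Hikami's theorem for $g\ge3$.

### New results

Let $g\ge2$ and $N=2g$, and assume $A^8-1\in R^\times$. For invertible variables $x_1,\dots,x_N$, define the alternating words
$$P_m=x_1x_2^{-1}x_3\cdots x_m^{\pm1},\qquad Q_m=x_1^{-1}x_2x_3^{-1}\cdots x_m^{\mp1},$$
and put
$$T=-A^{6g-4}P_NQ_N,\qquad e=\frac{T+A^4}{A^4-A^{-4}}.$$
Let $\mathbb H_g$ be the $R$-algebra generated by $x_1^{\pm1},\dots,x_N^{\pm1}$ with the following relations:
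$$x_j\operatorname{ch}(Ax_i)=\operatorname{ch}(A^{-1}x_i)\,x_j,\qquad x_i\operatorname{ch}(A^{-1}x_j)=\operatorname{ch}(Ax_j)\,x_i\qquad(i<j),\tag{R1}$$
$$x_j\operatorname{ch}(A^2Q_3)=\begin{cases}\operatorname{ch}(A^2Q_3)\,x_j&(j\le3),\\ \operatorname{ch}(A^4Q_3)\,x_j&(j\ge4),\end{cases}\tag{R2}$$
$$(T+A^4)(T+A^{-4})=0,\tag{R3}$$
$$\operatorname{ch}(A^{3g-2}P_{N-1})\,e=\operatorname{ch}(A^{3g-4}Q_{N-1})\,e.\tag{R4}$$
By (R3), $e$ is an idempotent.

**Theorem 1.** Let $g\ge2$ and $A^8-1\in R^\times$.

**(a)** There is an algebra isomorphism $\Phi:\operatorname{Sk}(\Sigma_g)\to e\mathbb H_ge$. It sends each simple closed curve to $\operatorname{ch}(\ell)e$, where $\ell$ is $\pm A^k$ times a word in the $x_i$ representing the curve.

**(b)** The mapping class group $\operatorname{Mod}(\Sigma_{g,1})$ acts on $\mathbb H_g$ by automorphisms fixing $e$, and $\Phi$ is equivariant. In particular, the action on $e\mathbb H_ge$ factors through $\operatorname{Mod}(\Sigma_g)$. Generating Dehn twists $\tau_1,\dots,\tau_N,\tau_0$ act by
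$$\tau_i(x_j)=\begin{cases}x_jx_i&(j<i),\\ x_i&(j=i),\\ x_i^{-1}x_j&(j>i),\end{cases}\qquad \tau_0(x_j)=\begin{cases}x_j&(j\le3),\\ -A^3Q_3x_j&(j\ge4).\end{cases}$$

**(c)** We have
$$\mathbb H_g/\mathbb H_ge\mathbb H_g\cong R\langle x_1^{\pm1},\dots,x_N^{\pm1}\rangle\big/\big(A^{4g-8}-1,\ \ x_ix_j-A^2x_jx_i\ (i<j)\big).$$
Hence $\mathbb H_g$ is Morita equivalent to $\operatorname{Sk}(\Sigma_g)$ whenever $A^{4g-8}-1\in R^\times$. For $g=2$ the quotient is a quantum torus of rank four.

The proof uses an algebra $H(\Sigma)$, defined in §2 for every surface as a quotient of a group algebra by Hecke relations. For $\Sigma_{0,4}$ it is the $C^\vee C_1$ DAHA with central parameters.

**Theorem 2.** Let $\Sigma$, $R$ and $A$ be arbitrary.

**(a)** $H(\Sigma)$ is isomorphic to the skein algebra of framed tangles in $\Sigma\times[0,1]$ with one endpoint on the bottom and one on the top.

**(b)** Let $b$ be a boundary circle, and let $T\in H(\Sigma)$ be the loop around it, normalized as in §4. Let $t\in R^\times$ satisfy $t-t^{-1}\in R^\times$. Put
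$$H_t=H(\Sigma)/(\operatorname{ch}T-\operatorname{ch}t),\qquad e=\frac{T-t^{-1}}{t-t^{-1}}.$$
Then there is a $\operatorname{Mod}(\Sigma)$-equivariant isomorphism
$$\operatorname{Sk}(\Sigma)/\big(b-\operatorname{ch}(A^2t)\big)\cong eH_te.$$

The algebra $\mathbb H_2$ has Hikami's generators and twist formulas, but its idempotent and relations are not identical to his. Section 7 gives the comparison and shows that some change is necessary.

The idea of Hecke relations with non-scalar parameters is taken from [Hi1]. At $A=-1$, Theorem 2(a) corresponds to the Przytycki–Sikora description [PS] of the Brumfiel–Hilden algebra [BH]. Tangle models for DAHAs on the torus appear in [MS, GJV]. The use of Dehn twists to propagate relations adapts an argument of [San].

## 2. The Hecke algebra of a surface

A *curve* is a smooth simple closed curve in the interior of $\Sigma$. Let $U\Sigma$ be the bundle of tangent directions over the interior. Paths are composed from right to left. The tangent lift of an immersed path $\alpha$ is denoted $\hat\alpha$.

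Let $\mathcal P$ be the $R$-linearized fundamental groupoid of $U\Sigma$, modulo the relation that a full counterclockwise rotation equals $\rho$. All its objects are isomorphic, so its ideals correspond to the ideals of any one endomorphism algebra. Directions at the same point have canonically isomorphic endomorphism algebras.

Let $c$ be a curve and $u\in U(\Sigma\setminus c)$. A *lasso around $c$ at $u$* is an element
$$\ell=A^{-1}\beta^{-1}\hat c_1\beta .$$
Here $c_1$ is a parallel copy of $c$, on either side, oriented so that $c$ lies immediately to its left. The path $\beta$ runs in $U(\Sigma\setminus c)$ from $u$ to a tangent direction of $c_1$.

**Definition.** Let $I_c\subset\mathcal P$ be the ideal generated by the *Hecke relations*
$$\operatorname{ch}\ell=\operatorname{ch}\ell'\qquad(\ell,\ell'\text{ lassos around }c\text{ at the same object}).$$
Put $\mathcal H=\mathcal P/\sum_cI_c$ and $H(\Sigma)=\mathcal H(u,u)$. Modulo $I_c$, we write $[c]_u$ for the common value of $\operatorname{ch}\ell$.

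Call a family of endomorphisms $f_u$ *parallel over* an open set $V\subset\Sigma$ if $\beta f_u=f_v\beta$ for every path $\beta:u\to v$ in $UV$. We record five facts.

**(P1)** The family $[c]$ is parallel over $\Sigma\setminus c$. Conversely, suppose a quotient of $\mathcal P$ has a parallel family over $\Sigma\setminus c$ that equals $\operatorname{ch}\ell$ for one lasso on each side of $c$. Then $I_c$ vanishes in that quotient, because any two lassos on the same side are conjugate by a path avoiding $c$.

**(P2)** Identify a neighbourhood of $c$ with a flat annulus in which $c$ runs east–west. Let $\lambda$ translate a direction once eastward around the annulus. It commutes with all paths over the annulus, and
$$[c]=\operatorname{ch}(A^{-1}\lambda)\ \text{ south of }c,\qquad [c]=\operatorname{ch}(A\lambda)\ \text{ north of }c.$$
So if $\ell$ is the local lasso on one side of $c$, the value on the other side is $\operatorname{ch}(A^2\ell)$.

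**(P3)** An orientation-preserving diffeomorphism $\phi$ acts on $\mathcal P$, and $\phi(I_c)=I_{\phi(c)}$. If $\phi$ is isotopic to the identity, the tracks of the isotopy conjugate each morphism to its image, so $\phi$ preserves every ideal. Thus $I_c$ depends only on the isotopy class of $c$.

**(P4)** If $c$ and $c'$ are disjoint, then $[c]_u$ and $[c']_u$ commute, since one of the curves has a lasso at $u$ avoiding the other. If $c$ bounds a disc missing the base point, then $[c]_u=\operatorname{ch}(A^{-1}\rho)=\delta$.

**(P5)** In a sphere with $n$ holes, the standard boundary lassos, suitably ordered, satisfy $\ell_1\cdots\ell_n=A^{-n}\rho^{\,n-2}$. To see this, draw the surface in the plane: $n-1$ of the loops have rotation number $1$ and one has rotation number $-1$. In a pair of pants this reads $\ell_1\ell_2\ell_3=-1$.

**Lemma 3.** Suppose $s=\operatorname{ch}x$ and $s'=\operatorname{ch}y$ commute with $x$ and $y$. Then
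$$\operatorname{ch}(xy)=xy+yx+ss'-s'x-sy,\tag{1}$$
and $\operatorname{ch}(xy)$ commutes with $x$ and $y$.

*Proof.* Expand $(xy)^{-1}=(s'-y)(s-x)$ to obtain (1). Its right side is symmetric, so $\operatorname{ch}(xy)=\operatorname{ch}(yx)$. Finally, $yx=x^{-1}(xy)x=y(xy)y^{-1}$. ∎

**Example.** In $\Sigma_{0,4}$, the Hecke relations of the boundary-parallel curves say that the four elements $\operatorname{ch}\ell_i$ are central. Every other nontrivial curve has a pair of pants on each side, so its relations follow from Lemma 3. Hence
$$H(\Sigma_{0,4})=\big\langle \ell_1^{\pm1},\dots,\ell_4^{\pm1}\ \big|\ \operatorname{ch}\ell_i\text{ central},\ \ell_1\ell_2\ell_3\ell_4=A^2\big\rangle .$$
This is the universal $C^\vee C_1$ DAHA of [Te].

## 3. Proof of Theorem 2(a)

Let $\mathcal S(u,v)$ be the skein module of framed tangles in $\Sigma\times[0,1]$ with one bottom endpoint framed by $u$ and one top endpoint framed by $v$. Closed components are allowed. Stacking makes $\mathcal S$ a category.

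We use the usual convention for crossings. In the smoothing with coefficient $A$, a traveller arriving on the upper strand turns left, and one arriving on the lower strand turns right.

The graph of a path in $U\Sigma$ is a framed tangle. For a generic immersed path $\alpha$, the graph of $\hat\alpha$ is the ascending diagram of $\alpha$ with blackboard framing. An ascending counterclockwise kink has value $A\delta+A^{-1}=\rho$. So we obtain a functor $\Theta:\mathcal P\to\mathcal S$.

### Three local computations

Work in the annulus of (P2), and record each embedded arc by its tangent lift.

**(L1)** A northward segment $\epsilon$ passing over $c$ resolves as
$$A\hat\epsilon\lambda^{-1}+A^{-1}\hat\epsilon\lambda=\hat\epsilon\operatorname{ch}(A^{-1}\lambda).$$

**(L2)** The same segment passing under $c$ resolves as
$$A\lambda\hat\epsilon+A^{-1}\lambda^{-1}\hat\epsilon=\operatorname{ch}(A\lambda)\,\hat\epsilon .$$

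**(L3)** Consider an ascending arc that enters from the south heading north-east, runs once east along $c$, and leaves heading south-east, crossing over itself. Its tangent lift is $\lambda\hat\beta$, where $\beta$ is the short arc joining its two tails.

The $A$-smoothing is $\beta\sqcup c$. The other smoothing runs once west and has total turning $3\pi/2$ instead of $-\pi/2$, so its lift is $\rho\lambda^{-1}\hat\beta$. When $c$ is replaced by $[c]$, the resolution equals the original lift, because
$$A\operatorname{ch}(A^{-1}\lambda)+A^{-1}\rho\lambda^{-1}=\lambda .$$
If the tails lie to the north, the corresponding identity is $A^{-1}\operatorname{ch}(A\lambda)+A\rho^{-1}\lambda^{-1}=\lambda$.

By (L1), for a lasso $\ell$ close to $c$, the element $\Theta(\operatorname{ch}\ell)$ is the curve $c$ together with a vertical strand. These tangles form a parallel family over $\Sigma\setminus c$. By (P1), $\Theta$ descends to $\mathcal H$.

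### The inverse

It suffices to invert $\Theta:\mathcal H(u,v)\to\mathcal S(u,v)$ when $u$ and $v$ lie over distinct points. A *diagram* consists of closed components and one arc with initial tangent $u$ and final tangent $v$, in general position and with crossing data.

By general position, $\mathcal S(u,v)$ is presented by diagrams modulo isotopy in $\Sigma$ fixing the ends, the framed Reidemeister moves, the Kauffman relations, and two *end moves*. In an end move, a strand slides across the final point, passing under the arc, or across the initial point, passing over the arc.

For a crossingless diagram $D$ with arc $\alpha$ and circles $c_1,\dots,c_k$, put
$$\Psi(D)=\hat\alpha\,[c_1]_u\cdots[c_k]_u .$$
By (P4), the order of the circles is irrelevant and a small trivial circle contributes $\delta$. Extend $\Psi$ to all diagrams by the Kauffman state sum. It respects the Kauffman relations, and hence the framed Reidemeister moves by Kauffman's usual argument.

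**Claim.** If $D'$ is obtained by prolonging the final end of $D$ along an ascending path $\epsilon$ passing over $D$, then $\Psi(D')=\hat\epsilon\,\Psi(D)$. If the initial end is prolonged by an ascending path $\epsilon$ passing under $D$, then $\Psi(D')=\Psi(D)\,\hat\epsilon$.

*Proof.* Subdividing $\epsilon$, we may assume it is short and creates at most one crossing. Resolving the old crossings, we may assume $D$ is crossingless. By (P1) and (P4), circles disjoint from $\epsilon$ contribute the same factor to both sides.

If no crossing is created, there is nothing more to prove. If $\epsilon$ crosses a circle, the claim is (L1) or (L2), combined with (P2). If $\epsilon$ crosses the arc, the prolonged arc has exactly one double point. The loop between the two passages is simple and disjoint from the rest of the diagram. Its neighbourhood is one of the two pictures in (L3), which gives the claim. ∎

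Suppose two diagrams differ by an end move. After the same short end segment is removed from both, they are isotopic. By the Claim they have the same value under $\Psi$. So $\Psi$ is well defined on $\mathcal S(u,v)$.

The Claim also gives $\Psi\Theta(\hat\alpha)=\hat\alpha$ for every generic immersed path, and these elements span $\mathcal H(u,v)$. Conversely, $\Theta\Psi(D)=D$ for crossingless diagrams, and these span $\mathcal S(u,v)$. ∎

## 4. Proof of Theorem 2(b)

Choose a flat collar whose northern edge is $b$, and put the base point $p$ on its middle circle. Let $\lambda$ be the eastward loop and put $T=A^{-1}\lambda$. This is a lasso around a copy of $b$ north of $p$. Every loop at $p$ can be moved off that copy, so $\operatorname{ch}T$ is central.

Push a link off the collar and add a vertical strand at $p$. By Theorem 2(a), this defines a homomorphism
$$\iota:\operatorname{Sk}(\Sigma)\to H(\Sigma).$$
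Its image commutes with $T$, and $\iota(b)=\operatorname{ch}(A^2T)$ by (P2). Since $Te=te$ in $H_t$, the map $s\mapsto\iota(s)e$ induces a homomorphism
$$\operatorname{Sk}(\Sigma)/(b-\operatorname{ch}(A^2t))\to eH_te .$$
Mapping classes have representatives fixing the collar pointwise. These fix $T$ and $e$, so the homomorphism is equivariant.

**Surjectivity.** Place the two endpoints at nearby points of the middle circle. Any tangle can be pushed off the part of the collar north of that circle, keeping its endpoints fixed. Resolving crossings shows that $H(\Sigma)$ is spanned by elements $\hat\alpha\,\iota(C)$. Here $C$ is a multicurve, and $\alpha$ is a simple arc attached to the middle circle from the south, closed up by a short path.

A regular neighbourhood of $\alpha$ and the northern half-collar is a pair of pants, with boundary $b,d,d'$. By (P5), $\hat\alpha$ lies in the algebra generated by $T^{\pm1}$ and $x^{\pm1}$, where $x$ is a lasso with
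$$\operatorname{ch}x=\iota(d),\qquad \operatorname{ch}(Tx)=-\iota(d').$$
Let $Z\subset H_t$ be the subalgebra generated by $\iota(d)$ and $\iota(d')$. It commutes with $T$ and $x$. The quadratic relations and (1) show that
$$\hat\alpha\in Z+ZT+Zx+ZTx.$$
Moreover,
$$exe+ex^{-1}e=\iota(d)e,\qquad t\,exe+t^{-1}ex^{-1}e=-\iota(d')e.$$
Since $t-t^{-1}$ is a unit, $exe\in Ze$. Hence $e\,\hat\alpha\,\iota(C)\,e\in Z\iota(C)e$, which proves surjectivity.

**Injectivity.** Take the base direction to point east. Enlarge $\Sigma\times[0,1]$ slightly. Close a tangle by a fixed arc that goes north from the top endpoint, down outside $b$, and back to the bottom endpoint, with constant eastward framing. This defines a linear map $\operatorname{tr}:H(\Sigma)\to\operatorname{Sk}(\Sigma)$ with
$$\operatorname{tr}(\iota(s)h)=s\operatorname{tr}(h),\qquad \operatorname{tr}(1)=\delta,\qquad \operatorname{tr}(\lambda)=-A^{-3}b .$$

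The first two formulas follow directly from the construction. For the third, the closures of $\lambda^{\pm1}$ are mirror-image framed copies of $b$. So $\operatorname{tr}(\lambda^{\pm1})=\rho^{\pm k}b$ for a universal integer $k$. In the annulus over $\mathbb Z[A^{\pm1}]$, the identity $\operatorname{tr}(\iota(b))=\delta b$ gives $A\rho^k+A^{-1}\rho^{-k}=\delta$. This forces $k=-1$.

Define
$$E(h)=\operatorname{tr}\big((A^2T-A^{-2}t^{-1})h\big)\in \operatorname{Sk}(\Sigma)/(b-\operatorname{ch}(A^2t)).$$
We have
$$(A^2T-A^{-2}t^{-1})(T-t)=\big(\iota(b)-\operatorname{ch}(A^2t)\big)T,$$
so $E$ kills $(T-t)H(\Sigma)$. This right ideal contains the ideal generated by the central element $\operatorname{ch}T-\operatorname{ch}t$. Thus $E$ descends to $H_t$, and $E(eh)=E(h)$. Therefore
$$E(\iota(s)e)=s\,E(1)=s\,(-A^{-2}b-A^{-2}t^{-1}\delta)=(t^{-1}-t)\,s .$$
So $(t^{-1}-t)^{-1}E$ is a left inverse. ∎

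## 5. A finite presentation of $H(\Sigma_{g,1})$

In this section assume $A^4-1\in R^\times$. Write $\tau_a$ for the left Dehn twist about $a$.

**Lemma 4.** If the curves $a$ and $a'$ cross exactly once, then $I_{\tau_a^{\pm1}(a')}\subset I_a+I_{a'}$.

*Proof.* Work modulo $I_a+I_{a'}$. Model a neighbourhood of $a\cup a'$ on the flat torus, with $a$ horizontal and $a'$ vertical. Identify points near the crossing by translation. Let $x$ and $y$ be the eastward and northward translation loops.

The path $y$ runs from the north side of $a$ to its south side. The path $x$ runs from the east side of $a'$ to its west side. So (P1) and (P2) give
$$y\operatorname{ch}(Ax)=\operatorname{ch}(A^{-1}x)\,y,\qquad x\operatorname{ch}(A^{-1}y)=\operatorname{ch}(Ay)\,x .$$
Expand these two relations, and also the first one multiplied by $y^{-1}$ on both sides. We find that four expressions have a common value $w$:
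$$\begin{aligned}w&=A^{-1}xy-Ayx=A^{-1}yx^{-1}-Ax^{-1}y\\&=A^{-1}y^{-1}x-Axy^{-1}=A^{-1}x^{-1}y^{-1}-Ay^{-1}x^{-1}.\end{aligned}\tag{2}$$

The family
$$f=\frac{A[a][a']-A^{-1}[a'][a]}{A^2-A^{-2}}$$
is parallel over $\Sigma\setminus(a\cup a')$. At the south-west corner, $[a]=\operatorname{ch}(A^{-1}x)$ and $[a']=\operatorname{ch}(Ay)$. By (2), the numerator of $f$ there is
$$(Axy-A^{-1}yx)-A^{-2}w-A^2w+(Ax^{-1}y^{-1}-A^{-1}y^{-1}x^{-1}).$$
The first bracket equals $(A-A^{-3})xy+A^{-2}w$. The last equals $(A^3-A^{-1})y^{-1}x^{-1}+A^2w$. Hence $f=\operatorname{ch}(A^{-1}xy)$ at this corner.

The substitution $(x,y)\mapsto(x^{-1},y^{-1})$ preserves (2), so $f=\operatorname{ch}(A^{-1}x^{-1}y^{-1})$ at the north-east corner. By (2), these two values are equal.

Let $c=\tau_a^{-1}(a')$ be the smoothing of slope $1$. Its complement is obtained from $\Sigma\setminus(a\cup a')$ by joining these two corners with a band. So $f$ extends to a parallel family over $\Sigma\setminus c$. In the band, $A^{-1}xy$ and $A^{-1}x^{-1}y^{-1}$ are lassos on the two sides of $c$. By (P1), $I_c$ vanishes.

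Exchanging $a$ and $a'$ treats $\tau_{a'}^{-1}(a)=\tau_a(a')$. ∎

### A flat model

Realize $\Sigma=\Sigma_{g,1}$ as a regular $2N$-gon, with opposite sides glued by translations and a neighbourhood of the vertex removed. Number the rays from the centre $p$ to the midpoints of the sides counterclockwise by
$$1,\dots,N,\bar1,\dots,\bar N.$$
Let $a_i$ be the curve formed by the rays $i$ and $\bar i$. Let $x_i$ be the translation loop that leaves along $i$ and returns along $\bar i$.

The endomorphism algebra of $\mathcal P$ at $p$ is the group algebra of the free group on the $x_i$. A closed curve with total turning $2\pi k$ has tangent lift equal to $\rho^k$ times its word.

Let $\Sigma^{(m)}$ be a thin regular neighbourhood of $a_1\cup\dots\cup a_m$. Follow its boundary with the outside on the left. On reaching the centre along one of its rays, we leave along the next such ray clockwise. In doing so we turn left by $\pi$ minus the angle between the two rays.

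For odd $m$ there are two boundary curves. Let $d_m^+$ be the one passing between the rays $m$ and $\bar1$, and $d_m^-$ the one passing between $\bar m$ and $1$. Their words are $P_m$ and $Q_m$. Each visits $m$ sectors of total angle $\pi$, so has total turning $(m-1)\pi$. Their lassos are therefore
$$\kappa_mP_m\quad\text{and}\quad\kappa_mQ_m,\qquad\text{where }\kappa_m=A^{-1}\rho^{(m-1)/2}.$$
For $j>m$, the loop $x_j$ leaves $\Sigma^{(m)}$ across $d_m^+$ and returns across $d_m^-$. By (P1) and (P2), the following hold in $H(\Sigma)$:
$$\begin{aligned}x_j\operatorname{ch}(A^2\kappa_mP_m)&=\operatorname{ch}(\kappa_mP_m)\,x_j,\\ x_j\operatorname{ch}(\kappa_mQ_m)&=\operatorname{ch}(A^2\kappa_mQ_m)\,x_j.\end{aligned}\tag{3}$$

For $m=N$ there is one boundary curve, parallel to $b=\partial\Sigma$. Starting between the rays $N$ and $\bar1$, it has word $P_NQ_N$ and total turning $2\pi(N-1)$. Its lasso is
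$$A^{-1}\rho^{N-1}P_NQ_N=T.\tag{4}$$

Put $a_0=d_3^-$ and $\tau_i=\tau_{a_i}$ for $0\le i\le N$. Any two of the curves $a_0,\dots,a_N$ meet at most once.

We use Humphries' theorem [FM, §4.4; Wa]: for $g\ge2$, the group $\operatorname{Mod}(\Sigma_{g,1})$ is generated by the twists about a chain of $2g$ curves and about one boundary curve of a neighbourhood of the first three.

The curve $\tau_{j-1}(a_j)$ joins ray $j-1$ to ray $j$, and ray $\overline{j-1}$ to ray $\bar j$. It misses the other rays. Thus
$$a_1,\ \tau_1(a_2),\ \dots,\ \tau_{N-1}(a_N)$$
is a chain whose first three curves fill $\Sigma^{(3)}$. So $\tau_0,\dots,\tau_N$ generate $\operatorname{Mod}(\Sigma)$.

**Proposition 5.** For $g\ge2$, the algebra $H(\Sigma_{g,1})$ is presented by the generators $x_i^{\pm1}$ and the relations (R1), (R2).

*Proof.* Put $I=I_{a_0}+\dots+I_{a_N}$.

*Step 1: $I$ is generated by (R1) and (R2).* For $i\ge1$, take one base point on each side of $a_i$ near $p$. The fundamental groupoid of $\Sigma\setminus a_i$ on these points is generated by the two loops parallel to $a_i$ and the paths $x_j$ with $j\ne i$. The path $x_j$ goes from the left side of $a_i$ to the right side if $j>i$, and the other way if $j<i$. By (P1), $I_{a_i}$ vanishes exactly when these paths intertwine the two values in (P2). As $i$ varies, these conditions are (R1).

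For $a_0$, take $p$ and a point just outside $a_0$. The groupoid of the complement is generated by $x_1,x_2,x_3$, the outer parallel loop, and the paths $x_j$ with $j\ge4$, each stopped just before it crosses $a_0$. Since $\kappa_3=-A^2$, the corresponding conditions are (R2).

*Step 2: nonseparating curves.* Lemma 4 and (P3) give $\tau_i^{\pm1}(I_{a_j})\subset I$ for all $i,j$. So $I$ is invariant under $\operatorname{Mod}(\Sigma)$. This group is transitive on nonseparating curves, so $I_c\subset I$ for every nonseparating $c$.

*Step 3: separating curves.* Let $\Sigma'$ be one side of a separating curve $c$, and let $\ell$ be the local lasso on that side. By (P1), we must show that $\operatorname{ch}\ell$ commutes modulo $I$ with all loops in $\Sigma'$.

The surface $\Sigma'$ has at most one boundary circle besides $c$. So $\pi_1(\Sigma')$ is generated by the loop around $c$ and the standard handle generators. Each handle generator is represented by a nonseparating simple arc with both ends on $c$. A neighbourhood in $\Sigma'$ of this arc and $c$ is a pair of pants whose other two boundary curves are nonseparating. By Step 2, (P5) and Lemma 3, $\operatorname{ch}\ell$ commutes with every loop in that pair of pants. ∎

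## 6. Closed surfaces

Now assume $A^8-1\in R^\times$, and put $d^\pm=d^\pm_{N-1}$.

**Proposition 6.** The kernel of the surjection $\operatorname{Sk}(\Sigma_{g,1})\to\operatorname{Sk}(\Sigma_g)$ is the ideal $J$ generated by $b-\delta$ and $\Delta=d^+-d^-$.

*Proof.* Call a pair of curves $(d,d')$ a *slide* if $b,d,d'$ bound a pair of pants. The pair $(d^+,d^-)$ is a slide, so $J$ lies in the kernel. We first show that $d-d'\in J$ for every slide.

*Nonseparating slides.* The twists $\tau_0,\dots,\tau_{N-1}$ fix $d^\pm$. The curve $a_N$ crosses each of $d^\pm$ once, so the Kauffman relation gives
$$\tau_N^{\mp1}(\Delta)=\frac{A^{\pm1}a_N\Delta-A^{\mp1}\Delta a_N}{A^{\pm2}-A^{\mp2}}\in J .$$
Hence $J$ is invariant under the mapping class group. By the classification of surfaces, the slides consisting of nonseparating curves form one orbit. Their differences therefore lie in $J$.

*Separating slides.* We may assume that $d$ bounds a subsurface of positive genus not containing $b$. In that subsurface choose a pair of pants with boundary $d,d_1,d_2$, where $d_1$ and $d_2$ are nonseparating. Together with the original pair of pants, it forms a four-holed sphere with boundary $b,d_1,d_2,d'$.

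Complete $d$ to a standard triple $y_1,y_2,d$ in this sphere, with $y_i$ cutting off $b$ and $d_i$. Exchange the indices if necessary. Resolving the two crossings of $y_1$ and $y_2$ gives the relation of [BP]:
$$A^2y_1y_2-A^{-2}y_2y_1=(A^4-A^{-4})\,d+(A^2-A^{-2})(d_1d_2+b\,d').$$
Each $(y_i,d_i)$ is a nonseparating slide. So $y_i\equiv d_i$ and $b\equiv\delta$ modulo $J$, and the relation becomes $(A^4-A^{-4})(d-d')\equiv0$.

*Conclusion.* The skein algebra of a surface is free on the isotopy classes of multicurves without contractible components [Pr]. Send each basis element of $\operatorname{Sk}(\Sigma_g)$ to a representative missing the capping disc.

Two representatives differ by isotopies in $\Sigma_{g,1}$ and by moves $d\sqcup C\leftrightarrow d'\sqcup C$, where $(d,d')$ is a slide. So we obtain a well-defined linear section $\operatorname{Sk}(\Sigma_g)\to\operatorname{Sk}(\Sigma_{g,1})/J$. It is onto, because a curve that becomes contractible in $\Sigma_g$ is either already contractible or parallel to $b$. ∎

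### Proof of Theorem 1(a)

Join $p$ to $b$ by a radial segment between the rays $N$ and $\bar1$. Choose the collar of §4 to be a thin neighbourhood of this segment and $b$. By (4), the two meanings of $T$ agree.

Put $t=-A^{-4}$. Then $t-t^{-1}$ is a unit and $\operatorname{ch}(A^2t)=\delta$. By Proposition 5, the relations (R1)–(R3) present $H_t$. Theorem 2(b) gives
$$eH_te\cong\operatorname{Sk}(\Sigma_{g,1})/(b-\delta).$$

The radial segment misses $d^-$ and crosses $d^+$ once. Put $\kappa=\kappa_{N-1}=(-1)^{g-1}A^{3g-4}$. Then (P2) gives
$$\iota(d^+)=\operatorname{ch}(A^2\kappa P_{N-1}),\qquad \iota(d^-)=\operatorname{ch}(\kappa Q_{N-1}).$$
So (R4) says exactly that $r=\iota(\Delta)e$ vanishes. Since $r\in eH_te$, we have
$$e(H_trH_t)e=(eH_te)\,r\,(eH_te).$$
Therefore
$$e\mathbb H_ge\cong\operatorname{Sk}(\Sigma_{g,1})/J\cong\operatorname{Sk}(\Sigma_g)$$
by Proposition 6. A curve $c$, moved off the collar, corresponds to $[c]e=\operatorname{ch}(\ell)e$ for any lasso $\ell$ around it. In particular,
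$$\Phi(a_i)=\operatorname{ch}(Ax_i)e\quad(i\ge1),\qquad \Phi(a_0)=-\operatorname{ch}(A^2Q_3)e.\qquad∎$$

### Proof of Theorem 1(b)

The group $\operatorname{Mod}(\Sigma_{g,1})$ acts on $H_t$ and fixes $e$. The kernel of $H_t\to\mathbb H_g$ is generated by the invariant set $\iota(J)e$. So the action descends to $\mathbb H_g$, and $\Phi$ is equivariant.

A left twist about $c$ changes a path at each crossing by inserting the tangent lift of $c$, oriented by turning left. For $i\ge1$, push $a_i$ to its right so that it misses the collar. Then $x_j$ crosses it at its start if $j<i$, and $x_i$ is inserted there. If $j>i$, the crossing is at the end of $x_j$, and $x_i^{-1}$ is inserted there.

The curve $a_0$ is crossed only at the end of $x_j$ for $j\ge4$, where $\rho Q_3$ is inserted. These are the stated formulas. ∎

### Proof of Theorem 1(c)

The quotient in question is $H(\Sigma_{g,1})/(T+A^4)$. In it, put
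$$\ell=\kappa P_{N-1},\qquad \ell'=\kappa Q_{N-1},\qquad \mu=x_N\ell x_N^{-1}.$$
Since $T=-A^4\ell\,x_N^{-1}\ell'x_N$, we get $\ell'=\mu^{-1}$. The relations (3) become
$$\operatorname{ch}(A^2\mu)=\operatorname{ch}\ell,\qquad \operatorname{ch}\mu=\operatorname{ch}(A^{-2}\ell).$$
Subtracting $A^{-2}$ times the second from the first gives $(A^2-A^{-2})\mu=(1-A^{-4})\ell$. Hence
$$\ell\,x_N=A^2x_N\ell .$$

This is a commutation relation between the loops along the oriented curves $d^+$ and $a_N$, based at their unique crossing. There the second curve points to the left of the first. The same is true of $(a_i,a_j)$ for $1\le i<j$. By the change of coordinates principle [FM, §1.3], an orientation-preserving diffeomorphism carries the first pair to the second.

The ideal $(T+A^4)$ of $\mathcal H$ is invariant under such diffeomorphisms, since they send $T$ to a conjugate. Thus $x_ix_j=A^2x_jx_i$ for all $i<j$.

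Conversely, these commutation relations imply (R1). They imply (R2), because $Q_3$ then commutes with $x_1,x_2,x_3$ and satisfies $x_jQ_3=A^2Q_3x_j$ for $j\ge4$. Finally, they give
$$P_NQ_N=A^{2\sum_{i<j}(-1)^{i+j}}=A^{-2g},$$
so $T=-A^{4g-4}$. The remaining relation $T=-A^4$ is therefore $A^{4g-8}=1$.

If $A^{4g-8}-1$ is a unit, then $\mathbb H_ge\mathbb H_g=\mathbb H_g$. In that case $\mathbb H_g$ is Morita equivalent to $e\mathbb H_ge$. ∎

## 7. Genus two and Hikami's formulas

Suppose $\mathrm i=\sqrt{-1}\in R$, and take $q^{-1/4}=A$. In $\mathbb H_2$ define
$$\mathrm i\mathsf T_0=A^{-1}x_1^{-1},\qquad \mathrm i\mathsf U_0=A^{-1}x_2^{-1},\qquad \mathsf X^{-1}=-A^4P_2Q_2,$$
$$\mathrm i\mathsf T_1=-A^2P_3,\qquad \mathrm i\mathsf U_1=A^5P_4Q_2 .$$
These elements and their inverses generate $\mathbb H_2$. Cancellation in the free group gives
$$\mathsf T_0\mathsf U_0^{-1}\mathsf X\mathsf T_0^{-1}\mathsf U_0=-q,\qquad \mathsf W:=\mathsf U_1\mathsf T_1^{-1}\mathsf X^{-1}\mathsf U_1^{-1}\mathsf T_1=qT .$$

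For $j\ge1$, the twist $\tau_j\tau_{j+1}\tau_j^{-1}$ sends $x_j\mapsto x_{j+1}$ and $x_{j+1}\mapsto x_{j+1}x_j^{-1}x_{j+1}$, and fixes the other $x_i$. Substitution then gives the following table for a chain of five curves. Generators not listed are fixed.

| Curve | Twist | Action |
|---|---|---|
| $a_1$ | $\tau_1$ | $\mathsf U_0\mapsto-\mathrm iq^{1/4}\mathsf U_0\mathsf T_0^{-1}$ |
| $a_2$ | $\tau_2$ | $\mathsf T_0\mapsto\mathrm iq^{-1/4}\mathsf U_0\mathsf T_0$ |
| $\tau_2(a_3)$ | $\tau_2\tau_3\tau_2^{-1}$ | $\mathsf X\mapsto(\mathsf T_0\mathsf T_1)^{-1}\mathsf X\mathsf T_1\mathsf T_0$, $\ \mathsf U_0\mapsto q^{-1/4}(\mathsf T_0\mathsf T_1)^{-1}\mathsf U_0$, $\ \mathsf U_1\mapsto q^{1/4}\mathsf U_1\mathsf T_0\mathsf T_1$ |
| $\tau_3(a_4)$ | $\tau_3\tau_4\tau_3^{-1}$ | $\mathsf T_1\mapsto\mathrm iq^{-1/4}(\mathsf U_1\mathsf X)^{-1}\mathsf T_1$ |
| $a_0$ | $\tau_0$ | $\mathsf U_1\mapsto-\mathrm iq^{1/4}\mathsf U_1\mathsf X\mathsf T_1$ |

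These are exactly the substitutions $\mathscr T_1,\dots,\mathscr T_5$ of [Hi1]. By Theorem 1, all five are automorphisms of $\mathbb H_2$ fixing $e$. Hikami's commutative square thus holds for $\mathbb H_2$, and its vertical arrows are isomorphisms.

**Remark.** In Hikami's operator realization, with his symmetrizer $\mathsf e$, the formula for $\mathsf W$ in [Hi1] can be rewritten as $\mathsf W=-q\,\mathsf e-(1-\mathsf e)$. In $\mathbb H_2$ we have instead $\mathsf W=-q^2e-(1-e)$. We also do not require $e$ to commute with $\mathsf T_1$.

Some change is necessary, because $\mathscr T_4$ is not an automorphism of the algebra generated by Hikami's operators. There $\mathsf T_1$ commutes with $\mathsf W$, and $\mathscr T_4$ fixes $\mathsf W$. If $\mathscr T_4$ were an automorphism, $\mathsf U_1\mathsf X$ would commute with $\mathsf e$, and so would preserve symmetric Laurent polynomials. But in his variables $x$ and $x_1$,
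$$(1-x_1^2)\,\mathsf U_1\mathsf X(1)=q^{-1/4}-q^{-5/4}x_1^2\,x^{-1}(1+q^{1/2}x)(q^{1/2}x+x_1^2),$$
which is not invariant under $x\mapsto x^{-1}$.

## References

- [Ar] S. Arthamonov, *Classical limit of genus two DAHA*, Selecta Math. (2025).
- [AS] S. Arthamonov, Sh. Shakirov, *Genus two generalization of $A_1$ spherical DAHA*, Selecta Math. 25 (2019), 17.
- [BS] Yu. Berest, P. Samuelson, *Affine cubic surfaces and character varieties of knots*, J. Algebra 500 (2018).
- [BH] G. Brumfiel, H. Hilden, *$SL(2)$ representations of finitely presented groups*, Contemp. Math. 187, 1995.
- [BP] D. Bullock, J. Przytycki, *Multiplicative structure of Kauffman bracket skein module quantizations*, Proc. Amer. Math. Soc. 128 (2000).
- [Ch] H. Chen, *On the structure of Kauffman bracket skein algebra of a surface*, arXiv:2406.02299.
- [CS] J. Cooke, P. Samuelson, *On the genus two skein algebra*, J. London Math. Soc. 104 (2021), 2260–2298.
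- [FM] B. Farb, D. Margalit, *A primer on mapping class groups*, Princeton University Press, 2012.
- [GJV] S. Gunningham, D. Jordan, M. Vazirani, *Skeins on tori*, arXiv:2409.05613.
- [Gu] J.-C. Guu, *A disproof of Santharoubane's conjecture on presentations of generic skein algebras*, arXiv:2608.08441.
- [Hi1] K. Hikami, *Generalized double affine Hecke algebra for double torus*, Lett. Math. Phys. 114 (2024), 102; arXiv:2402.09106.
- [Hi2] K. Hikami, *A note on double affine Hecke algebra for skein algebra on twice-punctured torus*, arXiv:2408.17021.
- [MS] H. Morton, P. Samuelson, *DAHAs and skein theory*, arXiv:1909.11247.
- [Ob] A. Oblomkov, *Double affine Hecke algebras of rank 1 and affine cubic surfaces*, IMRN (2004), 877–912.
- [Pr] J. Przytycki, *Fundamentals of Kauffman bracket skein modules*, Kobe J. Math. 16 (1999).
- [PS] J. Przytycki, A. Sikora, *On skein algebras and $Sl_2(\mathbb C)$-character varieties*, Topology 39 (2000), 115–148.
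- [San] R. Santharoubane, *Algebraic generators of the skein algebra of a surface*, Algebr. Geom. Topol. 24 (2024), 2571–2578.
- [Sar] D. Sarafannikov, *A presentation of the genus two DAHA by tori and spheres*, arXiv:2612.14878.
- [Te] P. Terwilliger, *The universal Askey–Wilson algebra and DAHA of type $(C_1^\vee,C_1)$*, SIGMA 9 (2013).
- [Wa] B. Wajnryb, *A simple presentation for the mapping class group of an orientable surface*, Israel J. Math. 45 (1983), 157–174.
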